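\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{quest}[theorem]{Question}

\newcommand{\ca}{{\rm ca}}
\newcommand{\la}{{\rm la}}
\newcommand{\en}{{\rm end}}
\newcommand{\wt}{{\rm wt}}

\title{The caterpillar arboricity and the track number\\ of graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Linear Arboricity Conjecture predicts that every graph of maximum degree $\Delta$ can be covered with $\lceil(\Delta+1)/2\rceil$ linear forests. We prove that for all sufficiently large $\Delta$ exactly this number of forests suffices, once the paths may carry a few pendant edges. The forests we construct are caterpillar forests of maximum degree at most $3$, and the added pendant edges of all of them together form a graph of maximum degree $o(\Delta)$. No assumption is made on the order, density or girth of the input graph.

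Consequently, for large $\Delta$, the maximum caterpillar arboricity and the maximum track number of a graph of maximum degree $\Delta$ both equal $\lceil(\Delta+1)/2\rceil$. This answers two questions of Knauer and Ueckerdt for all but finitely many $\Delta$. The best previous upper bound for either parameter was $\Delta/2+O(\log\Delta)$.
\end{abstract}

\section{Introduction}\label{sec:int}

How many forests of a prescribed shape are needed to cover a graph? If the \emph{input graph} $H$ has maximum degree $\Delta$, then $\lceil(\Delta+1)/2\rceil$ arbitrary forests suffice, and every regular graph needs that many. The Linear Arboricity Conjecture (LAC) of Akiyama, Exoo, and Harary~\cite{AEH} says that the same number suffices when the \emph{covering class} consists of linear forests, that is, of disjoint unions of paths. Alon~\cite{Alo} proved LAC asymptotically. The error term was lowered by Alon and Spencer~\cite{AS}, by Ferber, Fox, and Jain~\cite{FFJ}, and by Lang and Postle~\cite{LP}, who reached $O(\sqrt\Delta\log^4\Delta)$. Christoph \textit{et al.}~\cite{CDG} obtained the error term $O(\log|V(H)|)$. The conjecture is still open; see~\cite{DK} for a recent account.

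A \emph{caterpillar} is a tree that consists of a path and pendant edges attached to it. The \emph{caterpillar arboricity} $\ca(H)$ is the least number of caterpillar forests whose union is $H$. The \emph{track number} $t(H)$, introduced by Gy\'arf\'as and West~\cite{GyW}, is the least number of interval graphs whose union is $H$. Writing $\la(H)$ for the linear arboricity, we have
\[
 t(H)\le\ca(H)\le\la(H).
\]
Knauer and Ueckerdt~\cite{KU} close their study of covering numbers by asking whether the bound of LAC holds at least for $\ca(H)$, or at least for $t(H)$. The best bound known to us for these two parameters is $\Delta/2+O(\log\Delta)$. It comes from the star forests of Alon, McDiarmid, and Reed~\cite{AMR}. Star forests cannot do better, since Algor and Alon~\cite{AA} showed that $\Delta/2+\Omega(\log\Delta)$ of them may be necessary.

We answer both questions for large $\Delta$, using caterpillars that are nearly paths. A graph is \emph{subcubic} if its maximum degree is at most $3$.

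\begin{theorem}\label{thm:main}
There is a $\Delta_0$ such that for every $\Delta\ge\Delta_0$ the edges of every graph $H$ of maximum degree at most $\Delta$ can be partitioned into $\lceil(\Delta+1)/2\rceil$ subcubic caterpillar forests. Moreover, $H$ has a subgraph of maximum degree at most $2\Delta^{0.999}$ whose edges can be removed so that all these forests become linear forests.
\end{theorem}

Thus the number of forests is exactly the one predicted by LAC, and the only error lies in their shape. We do not prove LAC itself, and we have not optimized $\Delta_0$ or the exponent. Table~\ref{tab} compares the theorem with earlier bounds.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
covering class & earlier upper bound & exact value\\
\hline
interval graphs & $\Delta/2+O(\log\Delta)$ \cite{AMR} & $\lceil(\Delta+1)/2\rceil$ (C\ref{cor:main})\\
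caterpillar forests & $\Delta/2+O(\log\Delta)$ \cite{AMR} & $\lceil(\Delta+1)/2\rceil$ (C\ref{cor:main})\\
subcubic caterpillar forests & $\Delta/2+O(\sqrt\Delta\log^4\Delta)$ \cite{LP} & $\lceil(\Delta+1)/2\rceil$ (T\ref{thm:main})\\
linear forests & $\Delta/2+O(\sqrt\Delta\log^4\Delta)$ \cite{LP} & ?\\
\hline
\end{tabular}
\caption{The largest covering number of a graph of maximum degree $\Delta$, for large $\Delta$. The letters T and C refer to a theorem and a corollary below.}\label{tab}
\end{table}

Several of our ingredients are borrowed. We start from linear forests that run through the layers of random vertex partitions, in the spirit of~\cite{Alo,AS,FFJ}. We attach pendant edges by one application of Hall's theorem at each vertex, as is done for star forests in~\cite{AA,AMR}. We isolate nearly complete subgraphs by a version of Reed's dense decomposition, see~\cite{MR}. The main work is to join the initial paths, through a sparse random reserve, until there is locally at most one path per $\Delta+1$ vertices in an average forest. Outside the nearly complete subgraphs a random procedure achieves this with room to spare. Inside them there is no room, and we keep an exact account.

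The paper is organized as follows. Section~\ref{sec:three} derives the consequences of Theorem~\ref{thm:main} for global, local, and folded covering numbers. Section~\ref{sec:spines} gives a criterion for completing linear forests to a cover by caterpillar forests. Section~\ref{sec:first} constructs the initial linear forests, and Section~\ref{sec:results} extends them until the criterion applies. Open questions are collected in Section~\ref{sec:fur}. All graphs are finite and simple.

\section{Global, Local, and Folded Caterpillar Arboricity}\label{sec:three}

Following~\cite{KU}, each of the above \emph{global} covering numbers has two relaxations. The \emph{local} one, marked by a subscript $\ell$, counts only the covering graphs that contain a common vertex. The \emph{folded} one, marked by a subscript $f$, is the least $c$ such that a single covering graph has an edge-surjective homomorphism to $H$ with at most $c$ preimages per vertex. For our covering classes, folded is at most local and local is at most global. The folded track number is the interval number $i(H)$, for which Griggs and West~\cite{GrW} proved the bound $\lceil(\Delta+1)/2\rceil$.

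The local versions of our questions, including Conjecture~1 of~\cite{KU}, follow at once from a classical theorem. We record this for context and claim no novelty.

\begin{obs}
Every graph $H$ of maximum degree $\Delta$ has $\la_\ell(H)\le\lceil(\Delta+1)/2\rceil$.
\end{obs}
\begin{proof}
Let $k=\lceil(\Delta+1)/2\rceil$, and embed $H$ in a $(2k-1)$-regular graph on $n$ vertices. By Lov\'asz~\cite{Lov}, every $n$-vertex graph decomposes into at most $n/2$ paths and cycles. Here all degrees are odd, so each vertex is the end of a path. Hence there are no cycles, and each vertex ends exactly one path. It therefore lies on exactly $k$ paths.
\end{proof}

So the difficulty lies in assembling the components into few forests. Theorem~\ref{thm:main} shows that for caterpillars this costs nothing on regular graphs.

\begin{corollary}\label{cor:main}
If $H$ has maximum degree $\Delta\ge\Delta_0$, then $t(H)\le\ca(H)\le\lceil(\Delta+1)/2\rceil$. If $H$ is regular, then $\ca(H)=\ca_\ell(H)=\ca_f(H)=\lceil(\Delta+1)/2\rceil$. If $H$ is also triangle-free, then $t(H)$, $t_\ell(H)$ and $i(H)$ have this value as well.
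\end{corollary}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:main}. A forest with at most $c$ preimages per vertex has fewer than $c|V(H)|$ edges, so covering a $\Delta$-regular graph requires $c>\Delta/2$. Finally, an interval graph with a homomorphism to a triangle-free graph is triangle-free, and hence is a caterpillar forest.
\end{proof}

\section{Spines and Legs}\label{sec:spines}

Let $k=\lceil(\Delta+1)/2\rceil$ and $d=2k-1$. Every graph of maximum degree at most $\Delta$ is a subgraph of a $d$-regular graph, and the conclusion of Theorem~\ref{thm:main} passes to subgraphs. So from now on $H$ is a $d$-regular graph with vertex set $V$, and $k$ is large. The elements of $[k]$ are called \emph{colors}, and $N(v)$ is the neighborhood of $v$ in $H$. We fix
\[
 p=k^{-1/1000},\qquad \delta=10^{-5},\qquad \eta=\delta/20 .
\]
Asymptotic notation refers to $k\to\infty$ and is uniform in $H$. In particular, it does not depend on $|V|$.

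\subsection{Probabilistic Tools}

We use Chernoff's bound in two standard forms. If $Z$ is a sum of independent variables with values in $[0,b]$ and $Z$ has mean $\mu$, then
\begin{equation}\label{eq:ch1}
 \Pr(|Z-\mu|\ge s)\le 2\exp\bigl(-s^2/(2b(\mu+s))\bigr).
\end{equation}
Suppose instead that $Z_1,\dots,Z_k\in[0,b]$ are revealed in turn, and that the conditional mean of $Z_a$ given the past is always at least a constant $\mu_a\ge0$. With $\mu=\sum_a\mu_a$ we then have
\begin{equation}\label{eq:ch2}
 \Pr\Bigl(\sum_a Z_a\le\mu/2\Bigr)\le\exp(-\mu/(8b)).
\end{equation}

The Local Lemma~\cite{AS} states that bad events of probability at most $q$ can all be avoided if each is mutually independent of all but at most $1/(4q)$ of the others. Call a probability \emph{negligible} if it is $k^{-\omega(1)}$. In all our applications, each bad event is determined by $k^{O(1)}$ independent variables, and each variable matters for $k^{O(1)}$ bad events. It will thus suffice to show that the bad events have negligible probability.

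In the first lemma we are given finitely many \emph{requests}. Each request has its own set of \emph{options} and a probability distribution on them. The \emph{weight} $\wt(T)$ of a set $T$ of options is the sum of their probabilities. Some pairs of options of different requests are in \emph{conflict}, and some sets of options are designated as \emph{tests}.

\begin{lemma}\label{lem:select}
Suppose that each request and each test has $k^{O(1)}$ options, and that each option lies in $k^{O(1)}$ tests and conflicts. Suppose also that the options in conflict with any given option have total weight at most $p$. Then one option per request can be chosen so that no two chosen options conflict, and every test $T$ contains at most $(\wt(T)+1)\log^3k$ chosen options.
\end{lemma}
\begin{proof}
Draw $s=\lceil\log^2k\rceil$ independent candidates for each request. By~\eqref{eq:ch1}, the probability that a test $T$ contains more than $(\wt(T)+1)\log^3k$ candidates is negligible.

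Fix a request, and call one of its options \emph{dead} if it conflicts with a candidate of another request. Each such candidate kills weight at most $p$, and these amounts have a sum of mean at most $sp$. By~\eqref{eq:ch1}, the dead options have weight at most $1/2$, except with negligible probability. In that case all $s$ candidates of the request are dead with probability at most $2^{-s}$. By the Local Lemma, we may assume that no test fails and that every request has a candidate that is not dead. We choose these candidates.
\end{proof}

The second lemma spreads the missing colors of an edge-coloring evenly. A vertex \emph{misses} a color if none of its edges has that color.

\begin{lemma}\label{lem:spread}
Let $B$ be a subgraph of $H$ with a proper $r$-edge-coloring, where $r\le k$ is a power of two. Suppose that each vertex of $B$ misses at most $\alpha r$ colors. Then $B$ has a proper $r$-edge-coloring in which, for every $v\in V$, each color is missed by at most $\alpha|N(v)\cap V(B)|+k^{0.6}$ vertices of $N(v)\cap V(B)$.
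\end{lemma}
\begin{proof}
Identify the colors with $\{0,1\}^s$. We perform $s$ steps. In step $i$, pair the colors that differ exactly in coordinate $i$. The edges with the colors of one pair form paths and even cycles. On each of these paths, swap the two colors independently with probability $1/2$.

Fix $S=N(v)\cap V(B)$ and a color. The number of vertices of $S$ missing this color depends only on the paths with an end in $S$, and each such path affects it by at most $2$. Its new expected value is the average of the old numbers for the two colors of the pair. Every path has only two ends, so by~\eqref{eq:ch1} and the Local Lemma we can keep all deviations from these averages below $k^{0.55}$.

By induction, after step $i$ the number for a color is within $ik^{0.55}$ of the average of the initial numbers over all colors that agree with it in the last $s-i$ coordinates. For $i=s$ this average is at most $\alpha|S|$, and $sk^{0.55}\le k^{0.6}$.
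\end{proof}

\subsection{Attaching the Legs}

\begin{definition}
A \emph{spine system} consists of edge-disjoint linear forests $L_1,\dots,L_k$ in $H$. They need not be spanning, and they may contain one-vertex paths. Every path of $L_a$ has two \emph{ends} of color $a$, which are \emph{opposite} to each other. A one-vertex path has both ends at the same vertex. We write
\begin{itemize}[nosep]
 \item $\en(v)$ for the number of ends at $v$, over all colors,
 \item $h(v)$ for the number of colors $a$ with $v\notin V(L_a)$, and
 \item $H^\circ$ for the spanning subgraph formed by the edges in none of the $L_a$.
\end{itemize}
Put one unit of \emph{charge} on every end. The system is \emph{balanced} if the charge can be moved along the edges of $H^\circ$ so that each edge carries at most one unit, and each vertex finally holds at most one unit.
\end{definition}

The forests contain $2(k-h(v))-\en(v)$ edges at $v$. Therefore
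\begin{equation}\label{eq:deg}
 \deg_{H^\circ}(v)=2h(v)+\en(v)-1 .
\end{equation}

\begin{proposition}\label{prop:legs}
Suppose that a balanced spine system satisfies the following.
\begin{enumerate}[label=(S\arabic*),nosep]
 \item\label{S1} Every vertex $v$ has $h(v)\ge pk/2$.
 \item\label{S2} For all $v$ and $a$, at most $3p^2k$ neighbors of $v$ in $H^\circ$ lie outside $L_a$.
 \item\label{S3} For every edge of $H$, at most $3p^2k$ forests contain neither of its vertices.
\end{enumerate}
Then the edges of $H^\circ$ can be distributed among $L_1,\dots,L_k$ so that each of them becomes a subcubic caterpillar forest.
\end{proposition}
\begin{proof}
Let $S\subseteq V$, and let $\partial(S)$ be the number of edges of $H^\circ$ leaving $S$. As the system is balanced, $\sum_{v\in S}\en(v)\le|S|+\partial(S)$. With~\eqref{eq:deg} this gives
\[
 2|E(H^\circ[S])|=\sum_{v\in S}\deg_{H^\circ}(v)-\partial(S)\le2\sum_{v\in S}h(v).
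\]
By Hakimi's theorem~\cite{Hak}, these inequalities are equivalent to the existence of an orientation of $H^\circ$ in which every $v$ has out-degree at most $h(v)$. Fix such an orientation.

For each color $a$ and each $w\in V(L_a)$, independently \emph{invite} a uniformly random in-neighbor of $w$ outside $L_a$, if there is one. We want every vertex $v$ to give distinct colors to its out-edges, so that $vw$ gets a color in which $w$ has invited $v$. Then each vertex outside $L_a$ gets at most one edge of color $a$, which joins it to $L_a$. Each vertex of $L_a$ gets at most one new edge of color $a$. So all color classes are subcubic caterpillar forests.

Fix $v$ and let $h=h(v)$. Form a bipartite graph between the out-edges of $v$ and the $h$ colors $a$ with $v\notin V(L_a)$, joining $vw$ to $a$ if $w\in V(L_a)$. Pad the first side to size $h$ with dummies that are joined to all colors. By \ref{S1}--\ref{S3}, each vertex of this graph has at most $3p^2k\le h/4$ non-neighbors on the other side. Retain the pair $(vw,a)$ if $w$ invites $v$ in color $a$, and retain all pairs involving dummies. The pairs are retained independently, each with probability at least $1/(3p^2k)$ by~\ref{S2}.

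If the retained pairs contain no perfect matching, Hall's theorem gives sets on opposite sides, of sizes $s\le(h+1)/2$ and $h+1-s$, with no retained pair between them. These sets span at least $sh/4$ pairs of the bipartite graph. So the probability of failure at $v$ is at most
\[
 \sum_{s\ge1}2k^{2s}\exp\Bigl(-\frac{sh}{12p^2k}\Bigr)\le\sum_{s\ge1}2k^{2s}\exp\Bigl(-\frac{s}{24p}\Bigr),
\]
which is negligible. The Local Lemma completes the proof.
\end{proof}

\section{Near-Cliques and Initial Spines}\label{sec:first}

\subsection{Near-Cliques}

Call a vertex $y$ \emph{dense} if at most $2\delta d^2$ edges leave $N(y)$. Take a maximal set $Y$ of dense vertices whose neighborhoods pairwise share at most $d/2$ vertices. The \emph{near-cliques} are the sets
\[
 Q_y=\{v\in V: |N(v)\cap N(y)|\ge0.8d\},\qquad y\in Y .
\]
A vertex in no near-clique is \emph{sparse}. For $x,w\in V$ let $\rho(x,w)=|N(x)\cap N(w)|/d$.

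\begin{lemma}\label{lem:cliques}
The near-cliques are pairwise disjoint, and each near-clique $Q$ has the following properties.
\begin{enumerate}[label=(\roman*),nosep]
 \item We have $\bigl||Q|-d\bigr|\le10\delta d$.
 \item Each vertex of $Q$ has at least $0.79d$ neighbors in $Q$. Any two vertices of $Q$ have at least $d/2$ common neighbors in $Q$.
 \item Each vertex outside $Q$ has at least $0.19d$ neighbors outside $Q$.
\end{enumerate}
Moreover, for every sparse vertex $x$ and every $w\in V$,
\begin{equation}\label{eq:flat}
 \rho(x,w)+\frac1d\sum_{z\in N(x)}\rho(z,w)\le2-2\delta .
\end{equation}
\end{lemma}
\begin{proof}
A vertex in $Q_y\cap Q_{y'}$ forces $|N(y)\cap N(y')|\ge0.6d$, so the near-cliques are disjoint. Counting the edges that leave $N(y)$ gives $|N(y)\setminus Q_y|\le10\delta d$ and $|Q_y\setminus N(y)|\le2.5\delta d$. Properties (i)--(iii) follow.

Next, every dense vertex $y'$ lies in a near-clique. Indeed, by maximality there is a $y\in Y$, possibly $y'$ itself, with $|N(y)\cap N(y')|>d/2$. At most $20\delta d$ vertices of $N(y)$ have more than $0.1d$ neighbors outside $N(y)$, and likewise for $y'$. So some vertex has at least $0.9d$ neighbors in each of $N(y)$ and $N(y')$. Hence $|N(y)\cap N(y')|\ge0.8d$, that is, $y'\in Q_y$.

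If $x$ is sparse, then more than $2\delta d^2$ edges leave $N(x)$. On the other hand,
\[
 |N(z)\setminus N(x)|\le|N(z)\setminus N(w)|+|N(w)\setminus N(x)|=d\bigl(2-\rho(z,w)-\rho(x,w)\bigr).
\]
Summing over $z\in N(x)$ gives~\eqref{eq:flat}.
\end{proof}

The \emph{deficit} of a near-clique is $j(Q)=\max\{0,2k-|Q|\}$. By (i) we have $250j(Q)\le k$. Every vertex of $Q$ has at least $j(Q)$ neighbors outside $Q$, so at least $j(Q)k$ edges leave $Q$.

\subsection{Initial Spines}

We now set aside a \emph{reserve} $R\subseteq E(H)$ and, for each color $a$, a set $W_a\subseteq V$ of \emph{pivots}. Write
\[
 \Gamma_a(v)=\{w\in W_a: vw\in R\}\qquad\text{and}\qquad D=p^2d .
\]

\begin{lemma}\label{lem:base}
There are $R$, sets $W_1,\dots,W_k$, and a spine system in $H-R$ with $V(L_a)=V\setminus W_a$, such that the following hold for all colors $a$, vertices $v,x,w$, and near-cliques $Q$.
\begin{enumerate}[label=(R\arabic*),nosep]
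 \item\label{R1} The vertex $v$ lies on $pd+O(k^{0.9})$ edges of $R$, and it is a pivot in $pk+O(k^{0.9})$ colors. Two adjacent vertices are both pivots in at most $2p^2k$ colors.
 \item\label{R2} We have $|\Gamma_a(v)|=(1+o(1))D$. If $v\notin Q$, then $|\Gamma_a(v)\setminus Q|\ge0.18D$.
 \item\label{R3} If $x\ne w$, then $|\Gamma_a(x)\cap\Gamma_a(w)|\le(\rho(x,w)+o(1))p^3d$. If moreover $x,w\in Q$, then $|\Gamma_a(x)\cap\Gamma_a(w)\cap Q|\ge p^3d/3$.
 \item\label{R4} We have $\sum_{z\in\Gamma_a(x)}\rho(z,w)\le p^2\sum_{z\in N(x)}\rho(z,w)+o(D)$.
 \item\label{R5} There are at most $p^{65}d$ ends at $v$, and at most $p^{65}d$ ends of color $a$ in $N(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be a power of two with $\sqrt k\le r<2\sqrt k$, and put
\[
 \gamma=\lceil k/r\rceil,\qquad m=\lceil p^{-100}\rceil,\qquad \varepsilon=p^{70},\qquad \pi=\frac{(1-\varepsilon)m}{2\gamma(1-p)} .
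\]
Split the colors into $\gamma$ groups of size $r$, the last one possibly smaller. For each group, each vertex independently gets a label. The label is $0$ with probability $p$, and is otherwise uniform in $[m]$. For a color $a$, let $W_a$ be the set of vertices with label $0$ in the group of $a$.

An edge is \emph{eligible} for a group if the labels of its vertices are consecutive elements of $[m]$. Each edge $e$ independently draws a uniform $\xi_e\in[0,1]$. We put $e$ in $R$ if $\xi_e\le p$. We assign $e$ to its $i$-th eligible group if $p+(i-1)\pi<\xi_e\le p+i\pi$. Note that $R$ is independent of the labels.

Each quantity in \ref{R2}--\ref{R4} is a sum of independent variables in $[0,1]$, indexed by the neighbors of one vertex. By~\eqref{eq:ch1}, it is within $k^{0.6}$ of its mean, except with negligible probability. The same holds for degrees in $R$. Likewise, the number of groups in which one or two given vertices have label $0$ is within $k^{0.3}$ of its mean. With Lemma~\ref{lem:cliques}, these estimates give \ref{R1}--\ref{R4}. Only vertices $x,w$ at distance at most $3$, and near-cliques meeting $N(v)$, need to be considered.

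By~\eqref{eq:ch1}, each of the following also fails with negligible probability.
\begin{itemize}[nosep]
 \item A given edge is eligible for at most $(1-p)/\pi$ groups. The mean is of order $k^{0.4}$ and is at most $(1-\varepsilon)(1-p)/\pi$.
 \item In a given group, a given vertex has $(1\pm p^{100})(1-p)d/m$ neighbors with a given nonzero label.
 \item A given vertex has label $1$ or $m$ in at most $3\gamma/m$ groups.
\end{itemize}
Condition on labels for which these statements hold around a vertex $v$. Suppose that $v$ has label $i\in[m]$ in some group, and let $i'=i\pm1\in[m]$. The number of edges assigned to this group that join $v$ to label $i'$ is binomial, with mean $(1+O(p^{100}))(1-\varepsilon)r$. So it lies between $(1-2\varepsilon)r$ and $r$, except with negligible probability. By the Local Lemma, we may assume that all of the above holds everywhere.

Fix a group. For $i\in[m-1]$, let $B_i$ be the bipartite graph on the vertices with labels $i$ and $i+1$ formed by the edges assigned to the group. By K\H{o}nig's theorem, $B_i$ has a proper $r$-edge-coloring. We choose it as in Lemma~\ref{lem:spread}, with $\alpha=2\varepsilon$, and identify the colors of the group with some or all of its $r$ colors. Let $L_a$ consist of $V\setminus W_a$ and the edges of color $a$ in $B_1,\dots,B_{m-1}$. Each vertex has at most one edge of $L_a$ to the preceding label and at most one to the following label. Hence $L_a$ is a linear forest.

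An end arises only from a label $1$ or $m$, or from a color that is missed in some $B_i$. So $N(v)$ contains at most $3d/m+4\varepsilon d+mk^{0.6}$ ends of each color. Also, $\en(v)\le3\gamma r/m+4\varepsilon r\gamma$. Both bounds are $O(p^{70}d)$, which gives~\ref{R5}.
\end{proof}

\section{Results}\label{sec:results}

In this section we prove Theorem~\ref{thm:main}. We modify the spine system of Lemma~\ref{lem:base} until it is balanced.

Along the way, some edges are marked as \emph{used}, and some vertices are marked as \emph{used in color $a$}. Every edge added to a forest will be used, and every vertex added to $L_a$ will be used in color $a$. A \emph{link} of color $a$ is a path of unused edges of $R$ that joins ends of two different paths of $L_a$, and whose inner vertices are pivots of color $a$ unused in that color. Adding a link merges the two paths, and we then mark its edges and inner vertices as used.

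\subsection{Exits}

A near-clique $Q$ with positive deficit cannot hold the charge of two ends in every color. We therefore prepare edges along which ends may leave it. An \emph{exit} of $Q$ is an edge leaving $Q$ together with a color.

\begin{lemma}\label{lem:exits}
Every near-clique $Q$ can be given $250j(Q)$ exits of distinct colors so that the following hold. All exits have distinct edges, and exits of the same color are vertex-disjoint. Each vertex lies on $O(\log^3k)$ exits, and each neighborhood contains $O(\log^3k)$ vertices of exits of each color.

Moreover, delete all exit edges from the forests, and delete from each $L_a$ the vertices of the exits of color $a$. Then \ref{R5} holds with $p^{60}$ in place of $p^{65}$, even if each exit is counted as a further path of its color.
\end{lemma}
\begin{proof}
For each $Q$ with $j=j(Q)>0$, split the colors into $250j$ blocks of size at least $k/(500j)$. Each block is a request. Its options are the pairs of a color in the block and an edge leaving $Q$, with the uniform distribution. Each option has weight at most $500/k^2$, and each pair of a color and an edge is an option of at most two requests. Two options conflict if they have the same edge, or if they have the same color and share a vertex. So each option conflicts with weight $O(1/k)$.

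Say that an option $(a,uv)$ \emph{touches} a pair $(b,z)$ of a color and a vertex in two cases:
\begin{itemize}[nosep]
 \item $b=a$, and $z$ is $u$, $v$, or a neighbor of one of them in $L_a$;
 \item $uv\in E(L_b)$ and $z\in\{u,v\}$.
\end{itemize}
Each pair is touched by $O(k)$ options, of total weight $O(1/k)$. For each $z$, take as a test the options that touch $z$ in some color. For each $b$ and $z$, take as a test the options that touch a vertex of $N(z)$ in color $b$. All tests have weight $O(1)$, and all new ends lie at touched pairs. Now apply Lemma~\ref{lem:select}.
\end{proof}

We perform these deletions. We mark the edge of each exit as used, and its two vertices as used in its color. For the moment, the exits are not part of the forests.

\subsection{Random Walks}

Let $\mathcal E$ be the set of all ends at sparse vertices, including ends of exits. We use the same letter for an end and its vertex. The \emph{walk} of an end $x\in\mathcal E$ of color $a$ is the following random walk. It starts at $w_0=x$, has length $2$ or $3$ with probability $1/2$ each, and chooses $w_i$ uniformly from $\Gamma_a(w_{i-1})$. We say that it \emph{steps on} the vertices $w_i$ with $i\ge1$.

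\begin{lemma}\label{lem:walk}
The walks have the following properties.
\begin{enumerate}[label=(W\arabic*),nosep]
 \item\label{W1} The expected number of walks of a given color that step on a given vertex is at most $p^{55}$. The expected number of walks that traverse a given edge is at most $p^{55}$ over all colors, and at most $5/D$ in each color.
 \item\label{W2} For each $x\in\mathcal E$ and $w\in V$, the probability that the walk of $x$ is a path and stops at $w$ is at most $(1-\frac34\delta)/(pd)$.
 \item\label{W3} Let $Z\subseteq V$ have at most $p^{10}d$ vertices in each neighborhood, and let $F\subseteq E(H)$ have at most $p^{10}d$ edges at each vertex. With probability $1-o(1)$, the walk of a given end is a path that avoids $F$ and does not step on $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a color $a$, and let $\sigma_i(w)$ be the expected number of walks of color $a$ with $w_i=w$. By Lemma~\ref{lem:exits} and~\ref{R2}, we have $\sigma_1(w)\le(1+o(1))p^{58}$. For $i\ge1$ we have
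\[
 \sigma_{i+1}(w)\le\sum_{z\in\Gamma_a(w)}\frac{\sigma_i(z)}{|\Gamma_a(z)|}\le(1+o(1))\max_z\sigma_i(z).
\]
This proves the first statement of~\ref{W1}. It also shows that second and third steps traverse a given edge $O(p^{58}/D)$ times in expectation in each color, and hence $O(p^{56})$ times over all colors. The two vertices of an edge carry at most four ends of each color, and at most $2p^{60}d$ ends in total. So first steps contribute at most $(4+o(1))/D$ in each color, and $O(p^{58})$ over all colors. This proves~\ref{W1}.

By \ref{R2} and~\ref{R3}, two steps lead from a vertex $z$ to a vertex $w\ne z$ with probability at most $(\rho(z,w)+o(1))/(pd)$. We apply this with $z=x$ for walks of length $2$, and with $z=w_1$ for walks of length $3$. By~\ref{R4}, the probability in~\ref{W2} is at most
\[
 \frac1{2pd}\Bigl(\rho(x,w)+\frac1d\sum_{z\in N(x)}\rho(z,w)+o(1)\Bigr).
\]
Now~\ref{W2} follows from~\eqref{eq:flat}. Finally, each step violates the requirements of~\ref{W3} with probability $O(p^{10}d/D)=o(1)$.
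\end{proof}

\subsection{Ends in Near-Cliques}

A path is \emph{trapped} in a near-clique if both of its ends lie there. If the walk of an end meets a near-clique, we call the first near-clique that it meets its \emph{target}.

\begin{lemma}\label{lem:near}
The forests can be extended so that all ends at sparse vertices belong to $\mathcal E$ and the following hold.
\begin{enumerate}[label=(N\arabic*),nosep]
 \item\label{N1} In each color, each near-clique contains ends of at most one path.
 \item\label{N2} For each near-clique $Q$, there are at least $250j(Q)$ colors in which no path is trapped in $Q$.
 \item\label{N3} Each end $x$ at a sparse vertex is of one of two types.
 \begin{description}[nosep]
  \item[Type 0:] Its walk meets a near-clique with probability at most $2\eta$.
  \item[Type 1:] Its opposite end lies in a near-clique $Q(x)$. Its walk has target $Q(x)$ with probability more than $\eta$, and has another target with probability less than $\eta$.
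 \end{description}
 \item\label{N4} Each vertex carries at most $p^{52}d$ ends and lies on at most $3p^{20}d$ used edges. Each neighborhood contains at most $p^{52}d$ sparse vertices used in any given color.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Routes.} Make a request for each $x\in\mathcal E$ whose walk meets a near-clique with probability more than $2\eta$. Its distribution is that of the walk of $x$, conditioned on meeting a near-clique and on being a path that traverses no used edge and steps on no vertex used in its color. By~\ref{W3}, the condition has probability at least $\eta/2$.

Two options conflict if they share an edge, or if they have the same color and step on a common vertex. By~\ref{W1}, each option conflicts with weight $O(p^{55})$. The tests are the options with an edge at a given vertex, and the options of a given color that step on a given neighborhood. They have weight $O(p^{55}d)$. Lemma~\ref{lem:select} chooses a walk for each request. Its initial segment, up to the first vertex in a near-clique, is the \emph{first route} of $x$. Let $Q(x)$ be its target. We mark the edges of these routes, and the vertices they step on, as used.

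Next consider the ends $x$ that have a first route, and whose walk has a target other than $Q(x)$ with probability at least $\eta$. In the same way we give each of them a \emph{second route}, with a target other than $Q(x)$, and mark it as used. By the tests, each vertex lies on at most $p^{53}d$ edges of routes. Also, the routes of each color step on at most $p^{53}d$ vertices of each neighborhood.

\emph{Links inside near-cliques.} The \emph{possible ends} are the present ends of the forests, the ends of exits, and the last vertices of routes. No other ends will ever occur. Each vertex carries at most $p^{52}d$ possible ends, and each neighborhood contains at most $p^{52}d$ of each color. Double counting, with Lemma~\ref{lem:cliques}(i) and (ii), shows that each near-clique $Q$ contains at most $2p^{52}d$ possible ends of each color.

We claim that two ends $x,x'\in Q$ of different paths of $L_a$ can always be joined by a link $xzx'$ with $z\in Q$. We may even require that $z$ has so far been the middle vertex of fewer than $p^{20}d$ such links. Under this rule, every vertex lies on at most $3p^{20}d$ used edges at all times. Each link consumes two possible ends, so at most $p^{52}d$ links of each color are made in $Q$. By~\ref{R3} there are at least $p^3d/3$ candidates for $z$. Of these,
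\begin{itemize}[nosep]
 \item at most $3p^{52}d$ are used in color $a$,
 \item at most $6p^{20}d$ are joined to $x$ or $x'$ by a used edge, and
 \item at most $kp^{52}d/(p^{20}d)=p^{32}k$ have been a middle vertex too often.
\end{itemize}
So a candidate remains, which proves the claim.

\emph{The procedure.} First add such links for as long as possible. This establishes~\ref{N1}.

Second, go through the exits. Let $uv$ be an exit of $Q$ of color $a$, with $u\in Q$. If no path of $L_a$ is trapped in $Q$, do nothing. Otherwise add $uv$ to $L_a$, and link $u$ to an end of the trapped path. If $v$ lies in a near-clique that contains an end of another path of $L_a$, link $v$ to that end. The resulting path has one end in $Q$. Its other end is not in $Q$, because by~\ref{N1} no other path had an end in $Q$. So \ref{N1} is preserved, the path is no longer trapped, and no newly trapped path appears. This establishes~\ref{N2}.

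Third, suppose that some end $x$ at a sparse vertex has a route whose target does not contain the opposite end of $x$. Extend the path along this route. If the target contains an end of another path of the same color, link the new end to it. Ends of different paths never lay in a common near-clique, so again \ref{N1} is preserved and no newly trapped path appears. Repeat this for as long as possible. The process stops, since each step reduces the number of ends at sparse vertices.

An end with two routes can always be moved in this way. So each remaining end at a sparse vertex either has no route and is of type~0, or has exactly one route and is of type~1. This gives~\ref{N3}. The bounds in~\ref{N4} were obtained above; note that links inside near-cliques use no sparse vertices.
\end{proof}

\subsection{Ends at Sparse Vertices}

From now on we only add links between ends at sparse vertices, which we call \emph{sparse ends}. This preserves \ref{N1}--\ref{N3}. Indeed, by~\ref{N1} such a link creates no trapped path. Also, a surviving end of type~1 keeps its opposite end, because that end is never linked.

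A walk of a sparse end $x$ is \emph{open} if it is a path, meets no near-clique, traverses no used edge, and steps on no vertex used in the color of $x$. Let $\nu_x(w)$ be the probability that the walk of $x$ is open and stops at $w$. Let $M_a(w)$ be the sum of $\nu_x(w)$ over all current sparse ends $x$ of color $a$. By~\ref{W1} we have $M_a(w)\le p^{55}$.

\begin{definition}
A vertex $w$ is \emph{heavy} in color $a$ if $M_a(w)>(2-\delta)/(pd)$. A sparse end $x$ is \emph{settled} if the sum of $\nu_x(w)$ over the vertices $w$ that are heavy in its color is at most $\eta$. We write $U(w)$ for the sum of $\nu_x(w)$ over the unsettled sparse ends $x$ of all colors.
\end{definition}

Adding links can only decrease $\nu_x$ and $M_a$. So a settled end stays settled for as long as it exists, and $U(w)$ never increases.

The threshold for being heavy is chosen so that a single path cannot reach it. By~\ref{W2}, the two ends of one path contribute at most $(2-\frac32\delta)/(pd)$ to $M_a(w)$. Hence
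\begin{equation}\label{eq:other}
 \begin{minipage}{0.8\textwidth}
 if $w$ is heavy in color $a$ and $P$ is a path of $L_a$, then the ends of the paths other than $P$ contribute at least $\frac{\delta}{4}M_a(w)$ to $M_a(w)$.
 \end{minipage}
\end{equation}

\begin{lemma}\label{lem:sparse}
Links can be added so that $U(w)\le\eta$ for all $w\in V$. These links have at most $p^{52}d$ edges at each vertex, and those of each color have at most $p^{52}d$ inner vertices in each neighborhood.
\end{lemma}
\begin{proof}
We work in rounds. Let $\lambda=1/20$ and $\kappa=\lambda\eta\delta/10$. All quantities below refer to the start of the round.

\emph{Proposals.} Each unsettled end $x$, say of color $a$, acts independently as follows. With probability $\lambda$ it samples its walk, and otherwise it does nothing. Suppose that the walk is open and stops at a vertex $w$ that is heavy in color $a$. Then $x$ picks a sparse end $x'$ of color $a$ with probability $\nu_{x'}(w)/M_a(w)$. If $x'$ belongs to another path, then $x$ also samples the walk of $x'$, conditioned on being open and stopping at $w$. The two walks form the \emph{proposal} of $x$, which \emph{involves} the paths of $x$ and $x'$. By~\eqref{eq:other}, every unsettled end makes a proposal with probability at least $\lambda\eta\delta/4$.

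Let $\omega$ be a particular open walk of an end of color $a$. Suppose that it stops at $w$ and has probability $\mu(\omega)$. The expected number of proposals containing $\omega$ is at most
\begin{equation}\label{eq:intensity}
 \lambda\mu(\omega)+\sum_x\lambda\nu_x(w)\frac{\mu(\omega)}{M_a(w)}\le2\lambda\mu(\omega),
\end{equation}
where $x$ ranges over the unsettled ends of color $a$.

A proposal is \emph{accepted} if both of the following hold.
\begin{enumerate}[label=(\alph*),nosep]
 \item No other proposal of its color involves one of its two paths, or steps on a vertex that it steps on.
 \item No proposal of a smaller color shares an edge with it.
\end{enumerate}
The two walks of an accepted proposal contain a link between its two ends, and we add such a link. The added links are edge-disjoint, and those of one color are vertex-disjoint. No cycle is created, since each path is involved in at most one accepted proposal.

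\emph{Probability of acceptance.} Fix an unsettled end $x$ of color $a$, and condition on its proposal. Its two paths have four ends, and it steps on at most six vertices. By~\eqref{eq:intensity} and~\ref{W1}, condition (a) fails with probability at most $8\lambda+12\lambda p^{55}\le1/2$.

Let $b_x$ be the probability that $x$ makes a proposal violating (b), conditioned on all proposals of colors smaller than $a$. Then $b_x$ is at most the sum, over those proposals, of the probability that the proposal of $x$ shares an edge with them. The terms of this sum are independent. By~\eqref{eq:intensity} and~\ref{W1}, each term is at most $6\cdot2\lambda\cdot5/D\le6/D$, and the sum has mean at most $6\cdot2\lambda p^{55}$. So by~\eqref{eq:ch1} we have $b_x\le p^{50}$, except with negligible probability. When $b_x\le p^{50}$, the conditional probability that $x$ makes an accepted proposal is at least $\lambda\eta\delta/8-p^{50}\ge\kappa$.

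\emph{Progress.} Fix $w$ with $U(w)>\eta$, and let $U_a(w)$ be the contribution of color $a$ to $U(w)$. Reveal the proposals color by color. Let $Z_a$ be the sum of $\nu_x(w)$ over the ends $x$ of color $a$ whose proposal is accepted. We make one exception: if $b_x>p^{50}$ for some unsettled $x$ of color $a$ with $\nu_x(w)>0$, we put $Z_a=U_a(w)$. Only $k^{O(1)}$ ends have $\nu_x(w)>0$, so the probability that the exception occurs in any color is negligible.

Now $0\le Z_a\le p^{55}$, and the conditional mean of $Z_a$ is at least $\kappa U_a(w)$. By~\eqref{eq:ch2}, we have $\sum_aZ_a\ge\kappa U(w)/2$, except with negligible probability. An end whose proposal is accepted disappears. So, except with negligible probability, the round multiplies $U(w)$ by a factor of at most $1-\kappa/2$.

The number of proposals with an edge at a given vertex is a sum of independent indicators. By~\eqref{eq:intensity} and~\ref{W1}, its mean is at most $p^{55}d$. The same is true for the number of proposals of a given color that step on a given neighborhood. So each of these numbers is at most $p^{54}d$, except with negligible probability.

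The acceptance of a proposal depends only on ends within bounded distance of the four ends of its paths. Hence the Local Lemma applies, and there is an outcome of the round in which none of the above estimates fails. Initially $U(w)\le k$, so after $O(\log k)$ rounds we have $U(w)\le\eta$ everywhere. Summing the bound $O(p^{54}d)$ over the rounds gives the remaining claims.
\end{proof}

\subsection{Discharging}

\begin{lemma}\label{lem:balanced}
The spine system obtained from Lemma~\ref{lem:sparse} is balanced.
\end{lemma}
\begin{proof}
We move charge only along unused edges of $R$, all of which belong to $H^\circ$. By~\ref{N4} and Lemma~\ref{lem:sparse}, we may apply~\ref{W3} to the used edges and to the sparse vertices used in any one color.

\emph{Sparse ends.} Call a walk of a sparse end $x$ \emph{good} if it is open and, in case $x$ is settled, it stops at a vertex that is not heavy in its color. Let $g_x$ be the probability that the walk of $x$ is good.

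If $x$ is of type~0, then $g_x\ge1-3\eta-o(1)\ge1-4\eta$. The end $x$ sends all of its charge along its good walks, in proportion to their probabilities.

If $x$ is of type~1, then by~\ref{R2} its walk avoids $Q(x)$ with probability at least $0.18^3-o(1)$. Therefore
\[
 g_x\ge0.18^3-2\eta-o(1)\ge1/250 .
\]
Along each good walk, $x$ sends an amount equal to the probability of that walk. The remaining $1-g_x$ is sent to $Q(x)$, in proportion to probability, along the walks that have target $Q(x)$ and traverse no used edge. This charge stops at the first vertex in $Q(x)$. By \ref{N3} and~\ref{W3}, these walks have total probability at least $\eta/2$.

In all cases, a walk carries $O(1)$ times its probability. By~\ref{W1}, each edge has so far carried $O(p^{55})$ units.

\emph{Sparse vertices.} A sparse vertex $w$ has sent away the charge of its own ends. It receives charge only through good walks, and only in the $(1+o(1))pk$ colors in which it is a pivot. In each such color, the settled ends send it at most $(2-\delta)/(pd(1-4\eta))$. The unsettled ends of all colors send it at most $U(w)/(1-4\eta)$. Its final charge is thus at most
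\[
 \frac{1-\delta/2+\eta+o(1)}{1-4\eta}<1 .
\]

\emph{Near-cliques.} Fix a near-clique $Q$ and a color. The only sparse ends that send charge into $Q$ are those of type~1 whose opposite end lies in $Q$. By~\ref{N1}, there are three cases.
\begin{itemize}[nosep]
 \item A path is trapped in $Q$. Then $Q$ holds $2$ units of this color.
 \item Exactly one end lies in $Q$. Then $Q$ holds at most $2-1/250$ units.
 \item No end lies in $Q$. Then $Q$ holds nothing.
\end{itemize}
By~\ref{N2}, the total charge in $Q$ is at most $2k-j(Q)\le|Q|$.

It remains to spread this charge evenly over $Q$. Each vertex of $Q$ currently holds $O(p^{52}d)$ units. By~\ref{R3}, any two vertices $u,v\in Q$ are joined by at least $p^3d/4$ two-edge paths in $Q$ that consist of unused edges of $R$. Let $u$ send a $1/|Q|$ fraction of its charge to $v$, divided equally among these paths. Each path then carries $O(p^{49}/|Q|)$ units, and each edge lies on at most $2|Q|$ of the paths. So every edge carries $o(1)$ units in total, and every vertex of $Q$ finally holds at most one unit.
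\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the remaining hypotheses of Proposition~\ref{prop:legs}. A vertex outside $L_a$ is a pivot of color $a$ or lies on an exit of color $a$. Conversely, a pivot of color $a$ lies on $L_a$ only if it is incident with a used edge of $L_a$. By \ref{R1}, \ref{N4}, and Lemmas~\ref{lem:exits} and~\ref{lem:sparse}, it follows that
\[
 h(v)=pk+O(p^{20}k)\qquad\text{for all }v\in V .
\]
This gives~\ref{S1}. Condition~\ref{S3} follows from~\ref{R1} and Lemma~\ref{lem:exits}.

By~\eqref{eq:deg} and~\ref{N4}, we have $\deg_{H^\circ}(v)=2pk+O(p^{20}k)$. The unused edges of $R$ at $v$ already account for $2pk-O(p^{20}k)$ of these edges. So only $O(p^{20}k)$ edges of $H^\circ$ at $v$ lie outside $R$. Hence the number of neighbors of $v$ in $H^\circ$ that lie outside $L_a$ is at most
\[
 |\Gamma_a(v)|+O(p^{20}k)+O(\log^3k)\le3p^2k ,
\]
which is~\ref{S2}.

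By Lemma~\ref{lem:balanced} and Proposition~\ref{prop:legs}, the edges of $H$ are partitioned into $k$ subcubic caterpillar forests. Removing the edges of $H^\circ$ leaves the linear forests $L_1,\dots,L_k$. Finally, $H^\circ$ has maximum degree at most $3pk\le2\Delta^{0.999}$.
\end{proof}

\section{Concluding remarks}\label{sec:fur}

We have determined the maximum caterpillar arboricity and the maximum track number for all large maximum degrees. In particular, there is an absolute constant $C$ with $t(H)\le\ca(H)\le\Delta(H)/2+C$ for every graph $H$. Our argument says nothing exact about small degrees.

\begin{quest}
Does Theorem~\ref{thm:main} hold with $\Delta_0=1$?
\end{quest}

Theorem~\ref{thm:main} also concerns covers by arbitrary forests of bounded degree. Truszczy\'nski conjectured that $\max\{\lceil\Delta/s\rceil+1,a(H)\}$ forests of maximum degree at most $s$ always suffice, where $a(H)$ is the arboricity. Wdowinski~\cite{Wdo} disproved this for multigraphs and proved it asymptotically for simple graphs. Our theorem gives the exact statement for every $s\ge3$ when $H$ is a simple regular graph of large degree.

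What separates Theorem~\ref{thm:main} from LAC for large $\Delta$ is the graph $H^\circ$ of pendant edges. These edges absorb the pivots that were not needed for links. Our linking procedure relies on most pivots staying unused, so a new idea is required to make $H^\circ$ very sparse.

\begin{quest}
Can the bound $2\Delta^{0.999}$ in Theorem~\ref{thm:main} be replaced by a constant?
\end{quest}

A positive answer would give $\la(H)\le\Delta/2+O(1)$ for every graph $H$.

\end{document}
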